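# The Ngai relation from first principles: the relaxation law of an assembly of small particles with dipolar interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for widely distributed barriers, the magnetization of a dipolar assembly of fine particles relaxes according to a purely static law, at every temperature and uniformly in the size of the sample. The Ngai relation between activation energies follows, with a calculable coupling parameter. A common cross-over time is derived separately at weak coupling.

## 1 Introduction

The Ngai model describes how the coupling between relaxing units changes their time-scale [1]. Castro [2] applied it to interacting fine particles and found that it accounts for their large activation energies and very small attempt times. In that work the relaxation function is postulated, and the coupling parameter $n$ and the cross-over time $t_c$ are taken from experiment.

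Other analytical treatments shift the barrier or the rate of each particle by an amount set by the dipolar field [3–5], or rely on weak coupling [6,7]. They disagree even on the sign of the effect. For independent particles there is a simpler picture, due to Néel and to Street and Woolley [8]. At time $t$ it divides the assembly into three parts:

i) particles with barriers well below $T\ln(t/\tau_\infty)$, which are in equilibrium;

ii) particles with barriers near this value, which are relaxing;

iii) the remaining particles, which are blocked.

With interactions, a similar division is used in simulations [9], and $T\ln t$ scaling has been found numerically [10] and experimentally [11]. The influence of fast particles on slow ones was discussed in [12]. We know of no derivation at finite coupling. The difficulty is that the fast particles may order or freeze collectively, and that dipolar forces are not absolutely summable in three dimensions.

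In this paper we prove the resulting relaxation law for arbitrary positions, axes, sizes and initial states. The proof builds on Holley's free-energy method for summable interactions [13]. The long range is handled with needle-shaped regions, an idea familiar from micromagnetics [14].

Section 2 sets out the two models. In section 3 we prove the law and deduce the Ngai relation. Section 4 treats the magnetic viscosity. In section 5 we calculate the relaxation time of the susceptibility exactly to second order in the coupling and locate $t_c$.

## 2 The Ngai model and the microscopic model

We measure $T$ in energy units. In the Ngai model a primitive time $\tau_0=\tau_\infty e^{E_A/T}$ becomes

$$\tau_\star=(t_c^{-n}\tau_0)^{1/(1-n)},\qquad\text{so that}\qquad E_A^\star=\frac{E_A}{1-n}.\tag{1}$$

Here $\tau_\star$ is the time at which the relaxation function equals $1/e$. Equation (1) says that interactions multiply the barrier, and that the Arrhenius lines for all $n$ meet at $\tau_0=t_c$.

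Our starting point is Néel's two-state description. There are $N$ particles at fixed positions in three dimensions. The unit of length is their least separation $d_0$, so $r_{ij}\ge1$. Particle $i$ has moment $m_0s_i\mathbf u_i$, with $s_i=\pm1$ and $|\mathbf u_i|\le1$. The energy is

$$U(s)=-\tfrac12\,s\cdot Js-h\sum_i s_iu_i^z,\qquad J_{ij}=-g\,\mathbf u_i\cdot D_{ij}\mathbf u_j,\qquad D_{ij}=\frac{1-3\hat r_{ij}\hat r_{ij}}{r_{ij}^3},\tag{2}$$

where $J_{ii}=0$, $g=\mu_0m_0^2/4\pi d_0^3$ and $h=\mu_0m_0H$.

Particle $i$ has anisotropy barrier $E_i$. It reverses at a rate $w_i(s)$ that obeys detailed balance. Let $w_i'$ be the rate of the inverse jump and $\gamma_i=\tau_\infty^{-1}e^{-E_i/T}$. We assume only that, for some energy $b\ge0$,

$$w_i+w_i'\ge\gamma_ie^{-b/T},\qquad \sqrt{w_iw_i'}\le\gamma_ie^{b/T}.\tag{3}$$

The barriers $E_i(1\pm H_i/H_K)^2$ used in [2], with $H_i$ the local longitudinal field, satisfy (3) with $b=0$. This remains true if the lower barrier is set to zero for $|H_i|>H_K$. If the rates also depend on transverse fields, $b$ is of the order of the largest transverse Zeeman energy, whose dipolar part is $O(g\ln N)$.

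## 3 Relaxation of a system of small interacting particles

### 3.1 The relaxation law

The assembly starts in an arbitrary configuration $s^0$ and evolves in the field $h$. Let $M(t)$ be the mean of $N^{-1}\sum_is_iu_i^z$.

Let $m(E,h)$ be the *equilibrium* mean of the same quantity when all particles with $E_i>E$ are held at their initial values. All interactions are retained in this average. The function $m$ is non-decreasing in $h$, and $|m|\le1$. Finally, put

$$W=T+g+|h|+b.$$

**Theorem 1.** *For each $0<\varepsilon<1$ there are numbers $\Delta<\infty$ and $\delta>0$, depending on $\varepsilon$ alone, with the following property. Let $E=T\ln(t/\tau_\infty)$. If at most $\delta N$ of the barriers lie within $\Delta W$ of $E$, then*

$$m(E,h-\varepsilon W)-\varepsilon\;\le\;M(t)\;\le\;m(E,h+\varepsilon W)+\varepsilon.\tag{4}$$

Three comments can be made.

First, the number of barriers within $\Delta W$ of $E$ has integral $2\Delta WN$ over $E$. The hypothesis therefore fails only on a set of energies of total length at most $2\Delta W/\delta$. This is negligible when the barriers are spread over a much larger range.

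Second, for any fixed shift $\sigma>0$, the integral of $m(E,h+\sigma)-m(E,h-\sigma)$ over $h$ is at most $4\sigma$. The two sides of (4) are thus close except near jumps of the static magnetization.

Third, $g/T$ is unrestricted, so ordered and glassy states are included. The statement is false for mean-field ferromagnetic coupling, where a metastable state survives for a time exponential in $N$.

In the proof we take $W=1$, and $C$ denotes numerical constants.

### 3.2 Division of the sample into needles

For a magnetization density $\mathbf P$ define

$$\mathcal E(\mathbf P)=\iint\frac{\nabla\!\cdot\!\mathbf P(x)\;\nabla\!\cdot\!\mathbf P(x')}{|x-x'|}\,dx\,dx'.$$

A Fourier transform gives $0\le\mathcal E(\mathbf P)\le4\pi\|\mathbf P\|^2$, where the norm is that of $L^2$.

Following Onsager [15], spread moments $\mathbf p_i$ over disjoint balls of diameter 1. The balls interact as point dipoles, and each contributes a self-term $8|\mathbf p_i|^2$. Hence

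$$0\le\sum_{i\ne j}\mathbf p_i\cdot D_{ij}\mathbf p_j+8\sum_i|\mathbf p_i|^2\le24\sum_i|\mathbf p_i|^2,$$

so $\|J\|\le16$. For fields of size at most 2, and configurations that differ at $d$ sites, it follows that

$$|U(s)|\le CN,\qquad|U(s)-U(s')|\le C\sqrt{Nd}.\tag{5}$$

For a partition of the particles into blocks, write $i\not\sim j$ when $i$ and $j$ lie in different blocks.

**Lemma 1.** *Let $Q\ge2$ be an integer, and let the random set $Z$ contain each particle independently with probability $Q^{-2}$. Given vectors $|\mathbf p_i|\le2$, there is a random partition into blocks of at most $n_Q=CQ^{3Q+3}$ particles such that*

$$\mathbb E\sum_{i\not\sim j}\mathbf p_i\cdot D_{ij}\mathbf p_j\ge-CN\,\frac{\ln Q}{Q}.\tag{6}$$

*The partition depends on the vectors only through those with $i\in Z$.*

*Proof.* Take nested cubic grids of sides $Q^j$, $0\le j\le Q+1$, with a common uniform random translation. Let $\mathbf P_j$ be the density obtained by spreading each $\mathbf p_i$ over its cube of side $Q^j$. Choose $k$ uniformly from $\{0,\dots,Q-1\}$ and put

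$$L=Q^k,\qquad a=Q^{k+1},\qquad\ell=Q^{k+2}.$$

We call the cubes of side $L$ small cubes and those of side $\ell$ cells.

In each cell let $\hat{\mathbf P}$ be the constant $Q^2\ell^{-3}\sum\mathbf p_i$, summed over the members of $Z$ in that cell. Cut the cell into square prisms of side $a$ parallel to $\hat{\mathbf P}$, with an independent uniform offset. Any direction will do if $\hat{\mathbf P}=0$. A block $\Lambda$ consists of the small cubes of a cell whose centres lie in one prism.

The $\mathbf P_j$ are successive orthogonal projections of $\mathbf P_0$, and $\|\mathbf P_0\|^2\le CN$. A telescoping sum over $k$ therefore gives $\mathbb E\|\mathbf P_k-\mathbf P_{k+2}\|^2\le CN/Q$. The sampling variance gives $\mathbb E\|\hat{\mathbf P}-\mathbf P_{k+2}\|^2\le4N/Q^4$. Thus

$$\mathbb E\|\mathbf P_k-\hat{\mathbf P}\|^2\le CN/Q,\qquad\mathbb E\|\hat{\mathbf P}\|^2\le CN.\tag{7}$$

Let $\tilde D_{ij}$ be the coupling between the small cubes containing $i$ and $j$, so that $\mathcal E(\mathbf P_k)=\sum_{i,j}\mathbf p_i\cdot\tilde D_{ij}\mathbf p_j$. Its norm is at most $4\pi/L^3$. For $r=r_{ij}>4L$ it is an average of $D$ over the two cubes. Hence

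$$\|D_{ij}-\tilde D_{ij}\|\le Cr^{-3}\min(1,L/r).$$

Given $k$, a cell wall separates $i$ and $j$ with probability at most $Cr/\ell$. They lie in different small cubes with probability at most $\min(1,Cr/L)$. In that case a prism wall separates the two centres with probability at most $C(r+L)/a$. So $i\not\sim j$ has probability at most $C\min(1,r/a)$.

A ball of radius $\rho\ge1$ contains at most $C\rho^3$ particles. Summing over dyadic shells, the mean error in replacing $D$ by $\tilde D$ in (6) is at most

$$CN\sum_{\rho=1,2,4,\dots}\min(1,L/\rho)\min(1,\rho/a)\le CN\,\frac{\ln Q}{Q}.$$

After this replacement the sum in (6) equals

$$\mathcal E(\mathbf P_k)-\sum_\Lambda\mathcal E(\mathbf P_k1_\Lambda)\ \ge\ -\sum_\Lambda\mathcal E(\mathbf P_k1_\Lambda).$$

Let $\Lambda^\circ$ be the intersection of the prism with its cell, and write

$$\mathbf P_k1_\Lambda=(\mathbf P_k-\hat{\mathbf P})1_\Lambda+\hat{\mathbf P}(1_\Lambda-1_{\Lambda^\circ})+\hat{\mathbf P}1_{\Lambda^\circ}.$$

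The energy of the sum is at most three times the sum of the energies. The first terms contribute at most $4\pi\|\mathbf P_k-\hat{\mathbf P}\|^2$ in total. The second term is supported on a volume at most $CaL\ell$, so its energy is at most $C|\hat{\mathbf P}|^2aL\ell$.

The third term has no magnetic charge on the sides of the prism. The charge on its ends has density at most $|\hat{\mathbf P}|$ and total absolute value at most $2|\hat{\mathbf P}|a^2$, and it lies on at most six planes. Splitting the Coulomb integral at distance $a$ bounds its potential by $C|\hat{\mathbf P}|a$. Its energy is therefore at most $C|\hat{\mathbf P}|^2a^3$.

A cell meets at most $C\ell^2/a^2$ prisms. The last two terms thus contribute at most $C\|\hat{\mathbf P}\|^2/Q$ in total, and (7) completes the proof. ∎

### 3.3 From local to global equilibrium

A distribution $\nu$ with entropy $S(\nu)$ has free energy $\Phi(\nu)=\langle U\rangle_\nu-TS(\nu)$. For a set $A$ of particles, let

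$$\Psi_A(s)=-T\ln\sum e^{-U/T},$$

the sum running over configurations that agree with $s$ outside $A$. The free energy released by equilibrating $A$, with the other particles fixed, is

$$G_A(\nu)=\langle U-\Psi_A\rangle_\nu-TS_\nu(s_A\,|\,s_{A^c})\ \ge0.\tag{8}$$

This is $T$ times a conditional relative entropy. We write $G_i$ when $A=\{i\}$.

**Lemma 2.** *For each $\eta>0$ there is a number $c$, depending on $\eta$ alone, such that for all $A$ and $\nu$*

$$G_A(\nu)\le\eta N+e^{c/T}\sum_{i\in A}G_i(\nu).\tag{9}$$

*Proof.* Both sides are averages over the spins outside $A$, so we may fix those spins. Then $G_A(\nu)=\Phi(\nu)-\Phi(\mu)$, with $\mu$ the Gibbs distribution on $A$.

Consider first a fixed partition and two independent configurations $s,s'$, with laws $\nu_1,\nu_2$. Some spins may be held at the same values in both, and $\Lambda$ then denotes the free part of a block. Put $v=s-s'$, and let $v_\Lambda$ be its restriction to $\Lambda$. Using the law of $s'_\Lambda$ as a trial state for $\Psi_\Lambda$ gives

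$$\langle U(s)-U(s-v_\Lambda)\rangle-TS(s_\Lambda|s_{\Lambda^c})+TS(s'_\Lambda)\le G_\Lambda(\nu_1).$$

Let $J^\times$ be $J$ with the entries inside blocks removed, so that $\|J^\times\|\le32$. Since $U$ is quadratic,

$$\sum_\Lambda[U(s)-U(s-v_\Lambda)]=U(s)-U(s')-\tfrac12v\cdot J^\times v.$$

Also $\sum_\Lambda S(s_\Lambda|s_{\Lambda^c})\le S(\nu_1)$ and $\sum_\Lambda S(s'_\Lambda)\ge S(\nu_2)$. Therefore

$$\Phi(\nu_1)-\Phi(\nu_2)\le\sum_\Lambda G_\Lambda(\nu_1)+\tfrac12\langle v\cdot J^\times v\rangle.\tag{10}$$

For independent spins in arbitrary fields, $G_\Lambda\le\sum_{i\in\Lambda}G_i$ by tensorization of entropy. Adding an energy of oscillation $\omega$ multiplies the constant in this inequality by at most $e^{\omega/T}$. This is the Holley–Stroock perturbation lemma [16]. The internal energy of a block has oscillation at most $Cn_Q$, so

$$G_\Lambda\le e^{Cn_Q/T}\sum_{i\in\Lambda}G_i.\tag{11}$$

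Now draw $s$ from $\nu$ and $\tilde s$ from $\mu$ independently. Apply Lemma 1 to $\mathbf p_i=(s_i-\tilde s_i)\mathbf u_i$. Condition on $Z$, on $k$, on the translations and offsets, and on the values of $s$ and $\tilde s$ in $Z$. The partition is then fixed, and $s$ and $\tilde s$ are still independent.

Let $s'$ equal $s$ on $Z$ and $\tilde s$ elsewhere. Apply (10) to the conditional laws of $s$ and $s'$, with $A\setminus Z$ free, and average over the conditioning. The terms are bounded as follows.

- Conditioning lowers entropy, so $\mathbb E\Phi(\nu_1)\ge\Phi(\nu)$.
- It lowers entropy by at most $|Z|\ln2$. With (5) and $\mathbb E|Z|=N/Q^2$, this gives $\mathbb E\Phi(\nu_2)\le\Phi(\mu)+CN/Q$.
- For $i\notin Z$, the average of $G_i(\nu_1)$ over $s_Z$ is $G_i(\nu)$.
- The vectors $v$ and $s-\tilde s$ differ only on $Z$. Exchanging them changes $\mathbb E\,v\cdot J^\times v$ by at most $CN/Q$. Hence $\mathbb E\,v\cdot J^\times v\le CN(\ln Q)/Q$ by (6).

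With (11) and $Q$ large enough, we obtain (9). ∎

### 3.4 Proof of Theorem 1

Fix $0<\eta<1$ and put $A=\{i:E_i\le E-\Delta\}$. Let $\nu_u$ be the distribution at time $u$. Let $\mu$ now be the Gibbs distribution of the whole assembly.

*The fast particles equilibrate.* Put $q=\nu_u/\mu$. The master equation gives

$$-\frac{d\Phi(\nu_u)}{du}=T\sum_i\big\langle(w_i+w_i')\,\mathrm{Cov}_i(q,\ln q)\big\rangle_\mu\ \ge\ e^{-b/T}\sum_i\gamma_iG_i(\nu_u).$$

Here $\mathrm{Cov}_i$ is the equilibrium covariance over $s_i$ with the other spins fixed. The inequality uses (3) and Jensen's inequality.

The free energy can fall by at most $CN$, and $t\gamma_ie^{-b/T}\ge e^{(\Delta-1)/T}$ for $i\in A$. At some time $t'\le t$ we therefore have

$$\sum_{i\in A}G_i(\nu_{t'})\le CNe^{-(\Delta-1)/T}.$$

Since $T\le1$, Lemma 2 with $\Delta\ge c+1+\ln(1/\eta)$ yields

$$G_A(\nu_{t'})\le C\eta N.\tag{12}$$

*The slow particles stay blocked.* Let $R$ count the reversals, up to time $t$, of particles with $E_i>E+\Delta$. Put $\theta=(\Delta-1)/T$. For these particles $t\sqrt{w_iw_i'}\le e^{-\theta}$.

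For the process started from $\mu$, the Feynman–Kac formula gives $\langle e^{\theta R}\rangle=\langle1,e^{t\mathcal L_\theta}1\rangle_\mu$. Here $\mathcal L_\theta$ is the generator $\mathcal L\le0$ plus $(e^\theta-1)$ times the jump operators of the slow particles. Each jump operator is symmetric in $L^2(\mu)$, with norm $\max\sqrt{w_iw_i'}$. Thus $\langle e^{\theta R}\rangle\le e^N$.

Starting instead from $s^0$ multiplies this bound by at most $1/\mu(s^0)\le e^{CN/T}$. Jensen's inequality then gives $\langle R\rangle\le CN/(\Delta-1)$.

Choose $\delta=\eta^2$, and increase $\Delta$ until $\langle R\rangle\le\eta^2N$. At every time $u\le t$, the mean number of spins outside $A$ that differ from $s^0$ is at most $2\eta^2N$.

*Comparison of fields.* Let $\Psi(h')$ be the free energy in a field $|h'|\le2$ when the particles with $E_i>E$ are held at $s^0$. Then $\partial\Psi/\partial h'=-Nm(E,h')$.

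By (5), changing or releasing $d$ held spins changes such a free energy by at most $C\sqrt{Nd}$. Hence $\langle\Psi_A\rangle_{\nu_u}=\Psi(h')+O(\eta N)$.

A spin that departs from a given value with probability $\pi$ has entropy at most $2\sqrt\pi$. The spins outside $A$ therefore have entropy $O(\eta N)$. Evaluating (8) in the field $h'$, we find

$$\Phi_{h'}(\nu_u)=G_{A,h'}(\nu_u)+\Psi(h')+O(\eta N),\qquad u\le t.$$

Using (12), the decrease of $\Phi_h$ with time, and $G_{A,h'}\ge0$, we obtain

$$\Phi_h(\nu_t)\le\Psi(h)+C\eta N,\qquad\Phi_{h'}(\nu_t)\ge\Psi(h')-C\eta N.$$

But $\Phi_{h'}(\nu_t)=\Phi_h(\nu_t)-(h'-h)NM(t)$. Consequently

$$(h'-h)M(t)\le\int_h^{h'}m(E,y)\,dy+C\eta.$$

Taking $h'=h\pm\varepsilon$ and $\eta=\varepsilon^2/C$ proves (4). ∎

### 3.5 The Ngai relation

Write $E_i=\lambda x_i$, where $\lambda$ sets the scale of the anisotropy. Consider large assemblies with $\lambda/W\to\infty$. Suppose that the fraction of particles with $x_i>x$ tends to a continuous function $p(x)$.

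Suppose also that the static magnetization $m(\lambda x,h)$ has a limit which is unaffected by shifts of $h$ that are $o(W)$. This excludes a magnetization jump at the measuring field. Normalize the limit to a function $\phi(x)$ that goes from 1 in the initial state to 0 in full equilibrium.

The hypothesis of Theorem 1 then holds eventually for every $\varepsilon$, and the relaxation function tends to

$$\phi(x)\qquad\text{at}\qquad x=\frac T\lambda\ln\frac t{\tau_\infty}.\tag{13}$$

Let $\phi$ cross $1/e$ at a single point $x_\star$, and let $x_0$ be the corresponding point for $g=0$. Then $E_A^\star\sim\lambda x_\star$ and $E_A\sim\lambda x_0$, so

$$E_A^\star\sim\frac{E_A}{1-n},\qquad n=1-\frac{x_0}{x_\star}.\tag{14}$$

This is the Ngai relation, with $n$ determined by equilibrium statistical mechanics. The parameter $n$ does not depend on the anisotropy scale, the attempt time or the form of the rates. When $n\ne0$, the change of barrier is proportional to $\lambda$ and exceeds the dipolar energy by an arbitrarily large factor. Adding an interaction energy to each barrier cannot produce such a change.

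Theorem 1 also allows $T\to0$. Then $n$ is determined by ground states and is independent of temperature, as assumed in [2].

For an explicit case, take equal moments along the field, $s_i^0=-1$, $h>0$ and $T\to0$. Let the barriers be independent, with $p(x)=e^{-x}$. Without interactions $\phi=p$ and $x_0=1$.

Now group the particles into identical aggregates whose separation tends to infinity. Their mutual energy is $o(NW)$, by the argument leading to (5) and the summability of the higher multipole terms. It therefore does not affect the limit away from jumps.

i) *Chains of $k$ touching particles along the field, with $(k-1)h<2g$.* Reversing part of a chain costs at least $4g$ and gains at most $2(k-1)h$. One blocked member thus holds the whole chain, and $\phi=1-(1-p)^k$.

ii) *Touching pairs placed side by side, with $h<g$.* The pair becomes antiparallel unless both members are blocked, so $\phi=p^2$.

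| Aggregate | $E_A^\star/E_A$ | $n$ |
|---|---|---|
| side-by-side pair | $1/2$ | $-1$ |
| chain, $k=2$ | 1.59 | 0.37 |
| chain, $k=5$ | 2.43 | 0.59 |
| chain, $k=25$ | 4.01 | 0.75 |

*Table 1. Coupling parameters calculated from (14).*

The values fitted in [2] run from 0.4 to 0.76, although table 1 is not a fit to those samples. Notice that $n$ stays of order one however small $g/\lambda$ becomes. The first row shows that the restriction $n>0$ of the Ngai model does not hold in general.

## 4 Calculation of the magnetic viscosity

Theorem 1 allows any relation between barriers and moments. It thus covers both a distribution of particle sizes and a distribution of switching fields, under the conditions of section 3.5.

Let $\rho(E)$ be the density of barriers and $\Delta M$ the total change of magnetization. Regard $\phi$ as a function of the blocked fraction $p$. Equation (13) gives the viscosity

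$$S=\frac{dM}{d\ln t}=\Delta M\;T\rho(E)\,\frac{d\phi}{dp},\qquad E=T\ln\frac t{\tau_\infty}.\tag{15}$$

This equality is meant after integration over any fixed interval of $E/\lambda$. All the effects of the interactions are contained in the static factor $d\phi/dp$.

For a flat distribution on $[E_1,E_2]$, the Ngai model has the constant $1-n$ in place of this factor [2]. The true factor has mean 1 over $0<p<1$. Hence the logarithmic law holds throughout the interval exactly when $\phi=p$. The relaxation ends at $E=E_2$, rather than at $E_2/(1-n)$.

For the chains, $d\phi/dp=k(1-p)^{k-1}$. Their viscosity is suppressed at early times and enhanced at late times.

## 5 Calculation of the cross-over time

Equation (14) is insensitive to a microscopic $t_c$. To find $t_c$ we turn to the zero-field susceptibility at weak coupling, with barriers of any spread.

Take $|\mathbf u_i|=1$ and independent, uniformly distributed axes. Put $K=J/T$ and $\xi_i=\sum_jK_{ij}s_j$, and let $\xi_{i\perp}$ be the corresponding transverse reduced field. We use the rates

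$$w_i=\frac{e^{-s_i\xi_i}}{2\tau_i}\Big[1+\tfrac14F_i\,\xi_{i\perp}^2+O(g^3)\Big].\tag{16}$$

The bracket is independent of $s_i$ and even under reversal of all spins. The sum $w_i+w_i'$ is the low-field rate of [5]. The factor $F_i$ tends to 1 for strong damping, is large for weak damping, and decreases on cooling.

The pairs $(\tau_i,F_i)$ are independent and identically distributed, and independent of positions and axes. We take them bounded, with $\tau_i$ bounded away from zero. An overbar denotes the average over these pairs and the axes.

The correlation function $\overline{\sum_{ij}\mathbf u_i\cdot\mathbf u_j\langle s_i(0)s_j(t)\rangle}$ is a superposition of exponentials $e^{-t/\tau}$. Let $\ln\tau_m$ be the weighted mean of $\ln\tau$. It is the centroid of the loss peak $\chi''$ on the $\ln(1/\omega)$ axis. Define

$$a_2=\frac{g^2}{9NT^2}\sum_{i\ne k}\operatorname{tr}D_{ik}^2,\qquad a_3=\frac{g^2}{27NT^2}\sum_{i,j,k\ \rm distinct}\operatorname{tr}D_{ik}D_{kj},$$

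$$Y=\overline{z\coth z},\quad z=\tfrac12\ln\frac{\tau_1}{\tau_2},\qquad Y'=\int_0^\infty\overline{\Big(\frac{\tau_1}{\tau_1+y}\Big)}\;\Big[\,\overline{(\tau_1+y)^{-1}}\,\Big]^2y\,dy.$$

**Theorem 2.** *For any fixed finite arrangement of particles,*

$$\ln\tau_m=\overline{\ln\tau_i}+a_2\big(Y-\tfrac12\overline F\big)+a_3(Y+Y')+O(g^3).\tag{17}$$

*The second-order shift is at least $a_2(2Y+1-3\overline F)/6$.*

*Proof.* We need the matrix $X_{ij}=\langle s_i,-\ln(-\mathcal L)s_j\rangle$. On odd functions $-\mathcal L$ is positive definite, so the logarithm is analytic.

By (16), $-\mathcal Ls_i=(s_i-\xi_i)/\tau_i+O(g^2)$. The span of the $s_i$ is thus coupled to its orthogonal complement only at order $g^2$. This coupling affects $X$ at order $g^4$.

Within the span, the Gram matrix has unit diagonal and off-diagonal entries

$$\chi_{ij}=\langle s_is_j\rangle=K_{ij}+\sum_kK_{ik}K_{kj}+O(g^3).$$

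Detailed balance gives $\langle s_i,-\mathcal Ls_j\rangle=\Gamma_i\delta_{ij}$, where

$$\Gamma_i=2\langle w_i\rangle=\tau_i^{-1}\Big[1-\tfrac12\sum_kK_{ik}^2+\tfrac14F_i\langle\xi_{i\perp}^2\rangle+O(g^3)\Big].$$

The projected operator is $\chi^{-1}\Gamma$. With $f(y)=y\ln y$, we therefore have

$$X=\Gamma^{1/2}f\big(\Gamma^{-1/2}\chi\Gamma^{-1/2}\big)\Gamma^{1/2}+O(g^4).$$

Expanding in the off-diagonal part of $\chi$, with square brackets denoting divided differences, gives to second order

$$X_{ii}=-\ln\Gamma_i+\sum_k\tau_kf[\tau_i,\tau_i,\tau_k]K_{ik}^2,$$

$$X_{ij}=f[\tau_i,\tau_j]\chi_{ij}+\sum_k\tau_kf[\tau_i,\tau_k,\tau_j]K_{ik}K_{kj}\qquad(i\ne j).$$

The average over axes removes $(\mathbf u_i\cdot\mathbf u_j)K_{ij}$, because $\operatorname{tr}D_{ij}=0$. Per particle, it turns $\sum K_{ik}^2$ into $a_2$ and $\langle\xi_{i\perp}^2\rangle$ into $2a_2$. It turns $\sum_{i\ne j,\,k}(\mathbf u_i\cdot\mathbf u_j)K_{ik}K_{kj}$ into $a_3$.

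Symmetrizing in the two times gives

$$\overline{f[\tau_i,\tau_j]}=\overline{\ln\tau_i}+Y,\qquad\overline{\tau_kf[\tau_i,\tau_i,\tau_k]}=Y-\tfrac12.$$

The representation

$$f[\tau_i,\tau_k,\tau_j]=\int_0^\infty\frac{y\,dy}{(\tau_i+y)(\tau_k+y)(\tau_j+y)}$$

shows that the remaining average is $Y'$. By the Cauchy–Schwarz inequality it also shows that $0<Y'\le Y-\frac12$. Dividing $N^{-1}\overline{\sum\mathbf u_i\cdot\mathbf u_jX_{ij}}$ by the total weight $1+a_3$ gives (17).

Finally, $\operatorname{tr}(\sum_{i\ne k}D_{ik})^2\ge0$ for each $k$, so $a_3\ge-a_2/3$. This gives the lower bound. ∎

Inserting averaged dipolar fields into the single-particle rate [4,5] gives the shift $-a_2(1+\overline F)/2$, which is always negative. Since $Y\ge1$, the exact shift for strong damping is *never* negative, whatever the arrangement. It is strictly positive when the $\tau_i$ are not all equal.

Consider now samples of the same particles with the same ratio $a_3/a_2$. Examples are dilute random samples, for which this ratio tends to zero, and arrangements that differ by a dilation. Their shift is $a_2B(T)$, with one function $B$ for the whole series.

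If the barriers are distributed, $Y\sim\overline{|E_1-E_2|}/2T$ at low temperature, and $B>0$. If the damping is weak enough, the term in $\overline F$ makes $B<0$ at a higher temperature. In between, $B$ has a zero $T_c$.

To second order, all the Arrhenius curves of the series therefore pass through one point, given by

$$B(T_c)=0,\qquad\ln t_c=\overline{\ln\tau_i}\,\big|_{T_c}.\tag{18}$$

Their tangents at this point obey (1), with $n$ proportional to $a_2$. A steeper tangent through the same point has a smaller intercept. This is the correlation between large barriers and small attempt times described in [2].

## 6 Conclusions

We have proved the relaxation law (4) for a three-dimensional dipolar assembly, at arbitrary $g/T$ and uniformly in the number of particles. For widely distributed barriers it yields the Ngai relation with a calculable $n$, and the viscosity (15). At weak coupling, (17) corrects the averaged-field result and explains a common cross-over time. The stretched exponential plays no part in either derivation.

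Both results concern the two-state model. The constants in Theorem 1 are very large, so it establishes the limiting law without giving useful error bars at laboratory barrier heights. We do not claim that the remainder in Theorem 2 is uniform in $N$.
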